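\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\p{\partial}
\def\n{\nabla}
\def\e{\varepsilon}
\def\V{\mathcal{V}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Global weak solutions and hydrostatic limit for primitive equations with variable density}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract}: We study the three-dimensional viscous primitive equations for an incompressible fluid of variable density, without the Boussinesq approximation. For every bounded initial density, possibly with vacuum, and every initial velocity of finite energy, we construct a global weak solution in two settings. In the first, the density is purely transported and there is no buoyancy. In the second, gravity acts and the density diffuses in the vertical direction only. In both settings, finite-energy solutions of the anisotropic inhomogeneous Navier--Stokes equations converge along subsequences to such solutions as the aspect ratio tends to zero.

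\textbf{AMS Subject Classification}: 35Q35, 35Q86, 35D30, 35B25, 76D03
\end{quote}

\section{Introduction}

The primitive equations describe a thin layer of fluid in which the vertical momentum balance has been replaced by the hydrostatic law. Most of their mathematical theory treats the density as a constant in the inertial terms. This is not appropriate when the density contrast is large, as it can be for two immiscible liquids in a narrow channel.

For a fluid of variable density the equations read
\begin{equation}\label{PE}
\left\{\begin{aligned}
&\p_t\rho+\dv J=0,\qquad J=\rho u-\kappa\,\p_z\rho\,e_3,\\
&\p_t(\rho v)+\dv(v\otimes J)-\Delta v+\n_hp+f\rho v^\perp=\rho F,\\
&\p_zp=-g\rho,\\
&\dv_hv+\p_zw=0.
\end{aligned}\right.
\end{equation}
Here $(x,z)\in\Omega:=\T^2\times(0,1)$ with $\T^2=\R^2/\mathbb Z^2$. The unknowns are the density $\rho\ge0$, the pressure $p$ and the velocity $u=(v,w)$, with horizontal part $v$ and vertical part $w$. The subscript $h$ refers to $x$, $v^\perp=(-v_2,v_1)$, and $\dv(v\otimes J)=\sum_j\p_j(J_jv)$. The constants $f$, $g$ and $\kappa\ge0$ are the Coriolis parameter, the gravity and the vertical diffusivity, and $F$ is a given horizontal force. For $\kappa=g=0$, \eqref{PE} is known as the inhomogeneous primitive equations. For $\kappa>0$, momentum is carried by the total mass flux $J$, as in \cite{AGG}; see \cite{KS} for a related model.

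For constant inertial density, global weak solutions go back to Lions, Temam and Wang \cite{LTW}, and global strong solutions in three dimensions to Cao and Titi \cite{CT}. Az\'erad and Guill\'en \cite{AG} obtained weak solutions as small aspect ratio limits of Navier--Stokes flows, and rates of convergence were proved in \cite{LT,FGH}. Under the Boussinesq approximation, global strong solutions with only vertical diffusivity were constructed in \cite{CLT}. Without diffusivity, the recent papers \cite{LWD,FLMW} treat local well-posedness under strict stratification and the stability of stratified states.

For the inhomogeneous Navier--Stokes equations, global weak solutions with large data are classical, by the work of Kazhikhov \cite{Kaz}, Simon \cite{Si} and P.-L.~Lions \cite{L1}. Much less is known for their hydrostatic counterpart. Jiu, Ma and Wang studied the two-dimensional system with density-dependent viscosity. They obtained local strong solutions \cite{JMW1}, and global ones for small initial velocity \cite{JMW2}. Bianchini and Duch\^ene \cite{BD} justified the hydrostatic limit for smooth, stably stratified, inviscid flows with thickness diffusivity. For the compressible primitive equations, global weak solutions were found by Liu and Titi \cite{LiuT} for degenerate viscosities and very recently by Hieber and Mucha \cite{HM} for constant ones. In these two papers the density does not depend on $z$, so its evolution is governed by the vertical mean of $v$ alone.

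To our knowledge, neither the existence of global solutions of \eqref{PE} for large data nor the analogue of the Az\'erad--Guill\'en theorem for variable density has been established. We prove both, in three dimensions, when $\kappa=g=0$ and when $\kappa>0$.

\subsection{The derivation of the system}

Consider an inhomogeneous incompressible fluid in the layer $\T^2\times(0,\e)$. Let its horizontal and vertical viscosities be $1$ and $\e^2$, its horizontal and vertical mass diffusivities $\delta$ and $\e^2(\kappa+\delta)$, and the gravity $g/\e$. Write the vertical coordinate as $\e z$ and the vertical velocity as $\e w$. This gives the following system in $\Omega$:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_t\rho+\dv J=0,\qquad J=\rho u-\delta\n\rho-\kappa\,\p_z\rho\,e_3,\\
&\p_t(\rho v)+\dv(v\otimes J)-\Delta v+\n_hp+f\rho v^\perp=\rho F,\\
&\e^2\big[\p_t(\rho w)+\dv(wJ)-\Delta w\big]+\p_zp=-g\rho,\\
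&\dv u=0.
\end{aligned}\right.
\end{equation}
We impose the boundary and initial conditions
\begin{equation}\label{BC}
u=0\ \text{ and }\ J_3=0\ \text{ for }z=0,1,\qquad (\rho,\rho v,\e\rho w)|_{t=0}=(\rho_0,\rho_0v_0,\e\rho_0w_0).
\end{equation}
The choice $\e=\delta=0$ gives \eqref{PE}. The choice $\e>0$, $\delta=\kappa=0$ gives the anisotropic inhomogeneous Navier--Stokes equations. The parameter $\delta$ is included so that the same system also supplies our approximate solutions.

\subsection{Main results}

Throughout, $F\in L^2_{loc}([0,\infty);L^2(\Omega))$, and the data satisfy, for some $M\ge1$,
\begin{equation}\label{data}
0\le\rho_0\le M,\qquad \mathcal E_0:=\frac12\int_\Omega\rho_0\big(|v_0|^2+\e^2w_0^2\big)<\infty.
\end{equation}
Put $Q=(0,T)\times\Omega$ and $Eu=(v,\e^2w)$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. One definition covers both systems.

\begin{definition}\label{def}
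Let $\e,\delta\in[0,1]$. A pair $(\rho,u)$ is a weak solution of \eqref{NS}--\eqref{BC} on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(a)] $0\le\rho\le M$, $\rho$ is weakly continuous from $[0,T]$ to $L^2(\Omega)$, and $\sqrt\delta\,\n\rho$, $\sqrt\kappa\,\p_z\rho\in L^2(Q)$. Moreover $v,\e w\in L^2(0,T;H^1_0(\Omega))$ and
\begin{equation}\label{w}
w=-\int_0^z\dv_hv\,dz',\qquad w|_{z=1}=0.
\end{equation}
\item[(b)] For all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$,
\begin{equation}\label{mass}
\int_Q(\rho\,\p_t\phi+J\cdot\n\phi)+\int_\Omega\rho_0\phi(0)=0.
\end{equation}
\item[(c)] For all $\Phi=(\Phi_h,\Phi_3)\in C_c^\infty([0,T)\times\Omega;\R^3)$ with $\dv\Phi=0$,
\begin{equation}\label{mom}
\begin{aligned}
\int_Q\big[\n(Eu):\n\Phi+g\rho\Phi_3\big]
={}&\int_Q Eu\cdot\big[\rho\,\p_t\Phi+(J\cdot\n)\Phi\big]\\
&+\int_Q\rho(F-fv^\perp)\cdot\Phi_h+\int_\Omega\rho_0Eu_0\cdot\Phi(0).
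\end{aligned}
\end{equation}
\item[(d)] For almost every $t$ in \eqref{en1}, and for every $t$ in \eqref{en2},
\begin{gather}
\frac12\int_\Omega(\rho u\cdot Eu)(t)+\int_0^t\big(\|\n v\|^2+\|\n(\e w)\|^2\big)\le\mathcal E_0+\int_0^t\!\!\int_\Omega\rho(F\cdot v-gw),\label{en1}\\
\|\rho(t)\|^2+2\int_0^t\big(\delta\|\n\rho\|^2+\kappa\|\p_z\rho\|^2\big)\le\|\rho_0\|^2.\label{en2}
\end{gather}
\end{enumerate}
For $\e=\delta=0$ we speak of a weak solution of \eqref{PE}. A solution is global if this holds for every $T$.
\end{definition}

As usual, the pressure is recovered from \eqref{mom} as a distribution. For $\e>0$ and $\delta=\kappa=0$, this is the finite-energy class of \cite{L1}, written for anisotropic viscosity.

To state the hydrostatic limit, fix $\kappa,f,F$ and let $\e_n,\delta_n\in[0,1]$ tend to $0$ and $g_n\to g$. Let $(\rho_n,u_n)$ be any weak solutions of \eqref{NS}--\eqref{BC} on $[0,T]$ with parameters $\e_n,\delta_n,g_n$. We call $(\rho_n,u_n)$ an \emph{admissible family} if the data satisfy $0\le\rho_{0,n}\le M$ and
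\begin{equation}\label{cdata}
\rho_{0,n}\to\rho_0,\quad \sqrt{\rho_{0,n}}\,v_{0,n}\to\sqrt{\rho_0}\,v_0,\quad \e_n\sqrt{\rho_{0,n}}\,w_{0,n}\to0\quad\text{in }L^2(\Omega).
\end{equation}
The convergence that we obtain is
\begin{equation}\label{conv}
\begin{aligned}
&\rho_n(t)\wto\rho(t)\ \text{ in }L^2(\Omega)\text{ for every }t,&&v_n\wto v\ \text{ in }L^2(0,T;H^1_0(\Omega)),\\
&\sqrt{\rho_n}\,(v_n-v)\to0\ \text{ in }L^2(Q),&&w_n\wto w\ \text{ in }L^2(Q).
\end{aligned}
\end{equation}

\begin{theorem}(\textbf{Transported density.})\label{th1}
Let $\kappa=g=0$, $0\le\rho_0\le M$ and $\sqrt{\rho_0}\,v_0\in L^2(\Omega)$.
\begin{enumerate}
\item[(i)] The system \eqref{PE} has a global weak solution with data $(\rho_0,v_0)$.
\item[(ii)] Every admissible family has a subsequence that converges, in the sense of \eqref{conv}, to a weak solution $(\rho,u)$ of \eqref{PE} with these data. Along it, $\rho_nw_n\wto\rho w$ in $L^2(Q)$.
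\end{enumerate}
\end{theorem}

\begin{remark}
The density may vanish or jump, and nothing is assumed to be small. If the gravity $g_*$ in the unscaled layer is independent of $\e$, then $g_n=\e_ng_*\to0$, so this situation falls under Theorem \ref{th1}. We do not claim that the limit density is a renormalized solution.
\end{remark}

When buoyancy survives in the limit, diffusion in the vertical direction alone is sufficient.

\begin{theorem}(\textbf{Gravity and vertical diffusion.})\label{th2}
Let $\kappa>0$ and $g\in\R$, and let the data be as in Theorem \ref{th1}. Then both conclusions of Theorem \ref{th1} hold. In addition, $\rho_n(t)\to\rho(t)$ strongly in $L^2(\Omega)$ for every $t$.
\end{theorem}

\begin{remark}
The remaining case $\kappa=0$, $g\ne0$ is not settled here. In that case Theorem \ref{comp} below gives a formula for the possible defect in the product $\rho w$, but we cannot show that the defect vanishes.
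\end{remark}

\textbf{Difficulty and Observation.}
\emph{By \eqref{w}, the energy controls $w$ and $\p_zw$ in $L^2$, but no horizontal derivative of $w$. The velocity is therefore outside the scope of the DiPerna--Lions theory \cite{DL}, which gives compactness of the density in \cite{L1}. Both factors of $\rho_nw_n$ may oscillate in $x$, and this product enters the mass and momentum equations.}

\emph{We show that the viscosity determines the correlation between these oscillations. Eliminating $p$ from \eqref{PE} gives
$$\Delta\p_z^2w-g\Delta_h\rho=-\p_z\dv_h\big[\p_t(\rho v)+\dv(v\otimes J)+f\rho v^\perp-\rho F\big].$$
We integrate this relation in $z$ against a weight and test it with the inverse horizontal Laplacian of a vertical moment of the density. The inertial terms are handled by subtracting the mass equation multiplied by a smooth approximation of $v$. The result is that $w+g(-\p_z^2)^{-1}\rho$ is uncorrelated with $\rho$. For $\e>0$, horizontal frequencies of order $1/\e$ are not hydrostatic, and $-\p_z^2$ has to be replaced by $-\p_z^2-\e^2\Delta_h$.}

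The test function is modelled on the effective viscous flux argument for compressible fluids \cite{L2}. Hieber and Mucha \cite{HM} carried out that argument for a density independent of $z$, also using a vertical cut-off and a regularized velocity. Vertical integration of the horizontal divergence of the momentum equation was used by Li and Liang \cite{LL} to derive an equation for $w$ at a free surface. We need it in weighted form inside the fluid.

Section 2 contains the compactness theorem and the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section 3. Approximate solutions and some elementary tools are placed in the appendix.\\

\noindent\textbf{Notations.} $C$ denotes a constant independent of $n$, and $o(1)$ a quantity that tends to $0$ as $n\to\infty$. We write $L^p_tL^q$ for $L^p(0,T;L^q)$ and $\int_Q$ for the integral in $(t,x,z)$. The mean of $k$ over $\T^2$ is $\langle k\rangle$, and $\Delta_h^{-1}k$ means $\Delta_h^{-1}(k-\langle k\rangle)$. For $r\in L^2(\Omega)$, $K_nr$ is the solution $y$ of
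\begin{equation}\label{K}
-\p_z^2y-\e_n^2\Delta_hy=r,\qquad y|_{z=0,1}=0.
\end{equation}
Testing with $y$ shows that
\begin{equation}\label{Kb}
\|K_nr\|+\|\p_zK_nr\|\le\|r\|.
\end{equation}

\section{A-priori estimates and compactness}

In this section $\kappa\ge0$ and $g\in\R$ are arbitrary.

\begin{theorem}\label{comp}
Every admissible family has a subsequence for which \eqref{conv} holds and $\rho_nw_n\wto\rho w+D$ in $L^2(Q)$ for some $D\in L^2(Q)$. With $r_n=\rho_n-\rho$,
\begin{equation}\label{defect}
g_n\,r_nK_nr_n\wto-D\qquad\text{in }L^2(Q).
\end{equation}
Suppose that $D=0$ and, if $\kappa>0$, that $\rho_n\to\rho$ in $L^2(Q)$. Then $(\rho,u)$ is a weak solution of \eqref{PE} with data $(\rho_0,v_0)$.
\end{theorem}

We first deduce Theorem \ref{th1} from this statement.

\begin{proof}[\textbf{Proof of Theorem \ref{th1}.}]
The sequence $r_nK_nr_n$ is bounded in $L^2(Q)$ by \eqref{Kb}, and $g_n\to0$. Hence $D=0$, which proves (ii).

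For (i), take $\e_n=\delta_n=1/n$, $g_n=g$ and
$$\rho_{0,n}=\max(\rho_0,1/n),\qquad v_{0,n}=\sqrt{\rho_0/\rho_{0,n}}\;v_0,\qquad w_{0,n}=0.$$
These data satisfy \eqref{cdata}, and Proposition \ref{approx} provides global weak solutions $(\rho_n,u_n)$. Apply (ii) for $T=1,2,\dots$ and take a diagonal subsequence.
\end{proof}

The proof of Theorem \ref{comp} has four steps: uniform bounds, compactness of the horizontal velocity, a vertically integrated identity, and the identification of the vertical mass flux.

\subsection{Uniform bounds}

By Poincar\'e's inequality and \eqref{w},
$$\|v_n\|_{H^1}+\|w_n\|+\|\p_zw_n\|\le C\|\n v_n\|.$$
So the last term of \eqref{en1} is at most $\frac12\int_0^t\|\n v_n\|^2+C$, and \eqref{en1}--\eqref{en2} give
\begin{equation}\label{bounds}
\begin{aligned}
&\|\sqrt{\rho_n}\,(v_n,\e_nw_n)\|_{L^\infty_tL^2}+\|(v_n,\e_nw_n)\|_{L^2_tH^1}+\|(w_n,\p_zw_n)\|_{L^2(Q)}\\
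&\qquad+\|(\sqrt{\delta_n}\,\n\rho_n,\sqrt\kappa\,\p_z\rho_n)\|_{L^2(Q)}\le C.
\end{aligned}
\end{equation}
In particular, $v_n$ is bounded in $L^2_tL^6$, the flux $J_n$ is bounded in $L^2(Q)$, and $\delta_n\n\rho_n\to0$ in $L^2(Q)$.

By \eqref{mass}, $\p_t\rho_n$ is bounded in $L^2(0,T;H^1(\Omega)')$. The Arzel\`a--Ascoli theorem gives a subsequence with $\rho_n\to\rho$ in $C([0,T];H^1(\Omega)')$. Since $0\le\rho_n\le M$, it follows that $\rho_n(t)\wto\rho(t)$ in $L^2(\Omega)$ for every $t$. We may also assume that $v_n\wto v$ in $L^2_tH^1_0$, and that in $L^2(Q)$
$$w_n\wto w,\qquad\p_zw_n\wto\p_zw,\qquad\kappa\p_z\rho_n\wto\kappa\p_z\rho,\qquad\rho_nw_n\wto\rho w+D.$$
The last relation defines $D$. The limit $(\rho,u)$ satisfies condition (a) of Definition \ref{def} with $\e=\delta=0$.

Pairing the strong convergence of $\rho_n$ in $(H^1)'$ with the weak convergence of $v_n$ in $H^1$ shows that $\rho_nv_n\wto\rho v$ in $L^2(Q)$. Therefore
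\begin{equation}\label{Jbar}
J_n\wto\bar J:=\big(\rho v,\ \rho w+D-\kappa\p_z\rho\big)\qquad\text{in }L^2(Q),
\end{equation}
and $\rho$ satisfies \eqref{mass} with $\bar J$ in place of $J$. Finally, set $W_n=w_n-w$. From $\rho_nw_n-\rho w=r_nW_n+\rho W_n+r_nw$ we obtain
\begin{equation}\label{rW}
r_nW_n\wto D\qquad\text{in }L^2(Q).
\end{equation}

\subsection{Compactness of the horizontal velocity}

The next lemma adapts an argument of \cite{L1} to the hydrostatic constraint.

\begin{lemma}\label{strong}
$\int_Q\rho_n|v_n-v|^2\to0$.
\end{lemma}

\begin{proof}
Let $m_n=\rho_nv_n-\rho v$, which tends weakly to $0$ in $L^2(Q)$. Fix a divergence-free $\Phi\in C_c^\infty(\Omega;\R^3)$. By \eqref{mom} and \eqref{bounds}, the functions
$$t\mapsto\int_\Omega\rho_n(v_n\cdot\Phi_h+\e_n^2w_n\Phi_3)$$
are bounded in $W^{1,1}(0,T)$, hence relatively compact in $L^2(0,T)$. The part containing $w_n$ is $O(\e_n)$ in $L^\infty(0,T)$. Thus $\int_\Omega m_n\cdot\Phi_h\to0$ in $L^2(0,T)$. By Lemma \ref{dense}, the same holds with $\Phi_h$ replaced by any element of
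$$\V=\Big\{\varphi\in H^1_0(\Omega;\R^2):\ \dv_h\int_0^1\varphi\,dz=0\Big\}.$$

Let $\varphi_j$ be the $L^2$-orthonormal eigenfunctions of the Dirichlet form on $\V$, with eigenvalues $\mu_j\uparrow\infty$. Since $v_n(t)\in\V$, for every $N$ we have
$$\Big|\int_Qm_n\cdot v_n\Big|\le C\sum_{j\le N}\Big\|\int_\Omega m_n\cdot\varphi_j\Big\|_{L^2(0,T)}+C\mu_{N+1}^{-1/2}.$$
Letting $n\to\infty$ and then $N\to\infty$ gives $\int_Q\rho_n|v_n|^2\to\int_Q\rho|v|^2$. The integrals $\int_Q\rho_nv_n\cdot v$ and $\int_Q\rho_n|v|^2$ have the same limit, and the lemma follows by expanding the square.
\end{proof}

\subsection{The vertically integrated identity}

We call a sequence of functions $R_n(t,x)$ a \emph{test sequence} if the $R_n$ vanish for $t$ outside a fixed compact subinterval of $(0,T)$ and
\begin{equation}\label{slow}
R_n\overset{*}{\wto}0\ \text{ in }L^\infty((0,T)\times\T^2),\qquad\|\p_tR_n\|_{L^2(0,T;H^{-1}(\T^2))}\le C.
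\end{equation}

\begin{proposition}\label{flux}
Let $R_n$ be a test sequence, $a\in C_c^\infty(0,1)$, $\lambda>0$ and $k_n=(\lambda-\e_n^2\Delta_h)^{-1}R_n$. Then
\begin{equation}\label{id}
\int_Q\big[k_na'\,\p_zw_n+(R_n-\lambda k_n)\,a\,w_n+g_nk_na\rho_n\big]\to0.
\end{equation}
\end{proposition}

\begin{proof}
Put $S_n=\n_h\Delta_h^{-1}k_n$ and $k_n^\circ=k_n-\langle k_n\rangle=\dv_hS_n$. By Lemma \ref{res},
\begin{gather}
\|k_n\|_{L^\infty}+\e_n\|\n_hk_n\|_{L^\infty}+\e_n\|\p_tk_n\|_{L^2}+\|\p_tS_n\|_{L^2}+\|\n_hS_n\|_{L^\infty_tL^3}\le C,\label{kb}\\
\|S_n\|_{L^\infty}+\|\langle k_n\rangle\|_{L^\infty}\to0.\label{kc}
\end{gather}
Consider the divergence-free field
$$\Phi^n=\big(a'(z)S_n,\ -a(z)k_n^\circ\big).$$
It can be used in \eqref{mom}. Indeed, its mollifications in $(t,x)$ are smooth, divergence-free and compactly supported, and \eqref{bounds} and \eqref{kb} allow the mollification to be removed for fixed $n$.

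\emph{The left side of \eqref{mom}.} Two integrations by parts in $x$ give
$$\int_Q\n_hv_n:\n_h(a'S_n)=\int_Qa'k_n^\circ\dv_hv_n=-\int_Qa'k_n^\circ\,\p_zw_n.$$
Since $-\e_n^2\Delta_hk_n=R_n-\lambda k_n$, we also have
$$\e_n^2\int_Q\n_hw_n\cdot\n_h\Phi^n_3=-\int_Q(R_n-\lambda k_n)\,a\,w_n.$$
The other viscous terms are $\int_Qa''\p_zv_n\cdot S_n$ and $-\e_n^2\int_Qa'k_n^\circ\p_zw_n$, and both are $o(1)$. The gravity term is $-g_n\int_Qk_n^\circ a\rho_n$. By \eqref{kc}, replacing $k_n^\circ$ by $k_n$ costs $o(1)$. So the left side of \eqref{mom} equals minus the integral in \eqref{id}, up to $o(1)$. It remains to show that the right side of \eqref{mom} tends to zero.

\emph{The forces and the vertical inertia.} The term containing $F-fv_n^\perp$ is $o(1)$ by \eqref{kc}, and the initial term vanishes. By \eqref{bounds} and \eqref{kb},
$$\e_n^2\Big|\int_Qw_n\big(\rho_n\p_t\Phi^n_3+J_n\cdot\n\Phi_3^n\big)\Big|\le C\e_n\|w_n\|_{L^2(Q)}\big(1+\|J_n\|_{L^2(Q)}\big)\le C\e_n.$$

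\emph{The horizontal inertia.} The term that is left is
$$I_n=\int_Qv_n\cdot\big[\rho_n\p_t\Phi^n_h+(J_n\cdot\n)\Phi^n_h\big].$$
Fix $c\in C^\infty(\overline Q;\R^2)$. The function $c\cdot\Phi^n_h$ lies in $H^1(Q)$ and has compact support, so it can be used in \eqref{mass}. By \eqref{kc} this gives
$$\int_Qc\cdot\big[\rho_n\p_t\Phi^n_h+(J_n\cdot\n)\Phi^n_h\big]=-\int_Q\big[\rho_n\p_tc+(J_n\cdot\n)c\big]\cdot\Phi^n_h=o(1).$$
Subtract this from $I_n$. The horizontal part of $J_n$ is $\rho_nv_n-\delta_n\n_h\rho_n$, so
\begin{align*}
I_n={}&\int_Qa'\rho_n(v_n-c)\cdot\big[\p_tS_n+(v_n\cdot\n_h)S_n\big]\\
&+\int_Q(v_n-c)\cdot\big[a''J_{n,3}S_n-a'(\delta_n\n_h\rho_n\cdot\n_h)S_n\big]+o(1).
\end{align*}
By H\"older's inequality, the second integral is at most
$$C\|v_n-c\|_{L^2_tL^6}\big(\|J_n\|_{L^2(Q)}\|S_n\|_{L^\infty}+\|\delta_n\n\rho_n\|_{L^2(Q)}\|\n_hS_n\|_{L^\infty_tL^3}\big)=o(1).$$
The first integral is at most
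$$C\|\rho_n(v_n-c)\|_{L^2(Q)}\big(\|\p_tS_n\|_{L^2}+\|v_n\|_{L^2_tL^6}\|\n_hS_n\|_{L^\infty_tL^3}\big).$$
Lemma \ref{strong} now gives $\limsup_n|I_n|\le C\|v-c\|_{L^2(Q)}$, with $C$ independent of $c$. Letting $c\to v$ in $L^2(Q)$ proves that $I_n\to0$.
\end{proof}

\subsection{The vertical mass flux}

We now combine finitely many of the identities \eqref{id}.

\begin{proposition}\label{corr}
Let $Y_n=W_n+g_nK_nr_n$. Then $r_nY_n\wto0$ in $L^2(Q)$.
\end{proposition}

\begin{proof}
By \eqref{w}, \eqref{Kb} and \eqref{bounds}, $Y_n$ is bounded in $L^2((0,T)\times\T^2;H^1_0(0,1))$. Since $|r_n|\le M$, it suffices to prove that $\int_Q\psi r_nY_n\to0$ for each $\psi\in C_c^\infty(Q)$.

Fix $\eta>0$, and take the space $X$, the projection $\Pi$, the functions $a_1,\dots,a_N$ and the numbers $\lambda_1,\dots,\lambda_N$ from Lemma \ref{ritz}. Define
$$R_n^j=\int_0^1\psi r_na_j\,dz,\qquad k_n^j=(\lambda_j-\e_n^2\Delta_h)^{-1}R_n^j.$$
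Because $\p_tr_n=-\dv(J_n-\bar J)$, we have
$$\p_tR_n^j=-\dv_h\int_0^1\psi a_j(J_n-\bar J)_h\,dz+\int_0^1\big[(J_n-\bar J)\cdot\n(\psi a_j)+r_na_j\p_t\psi\big]dz.$$
Hence $R_n^j$ is a test sequence, and \eqref{id} holds with $a=a_j$ and $\lambda=\lambda_j$.

Both $R_n^j$ and $k_n^j$ tend to $0$ weakly-$*$ in $L^\infty$. We may therefore replace $(w_n,\rho_n)$ by $(W_n,r_n)$ in \eqref{id}. Testing \eqref{K} with $k_n^ja_j$ gives
$$\int_Qk_n^ja_jr_n=\int_Q\big[k_n^ja_j'\,\p_zK_nr_n+(R_n^j-\lambda_jk_n^j)\,a_jK_nr_n\big].$$
So \eqref{id} becomes
$$\int_Q\big[k_n^ja_j'\,\p_zY_n+(R_n^j-\lambda_jk_n^j)\,a_jY_n\big]\to0.$$
By \eqref{eig}, $\int_0^1a_j'\p_zY_n\,dz=\lambda_j\int_0^1a_j\Pi Y_n\,dz$. Summing over $j$, we find
\begin{equation}\label{low}
\int_QP(\psi r_n)\,Y_n=\int_Q\Big(\sum_j\lambda_jk_n^ja_j\Big)(Y_n-\Pi Y_n)+o(1),
\end{equation}
where $P$ is the orthogonal projection of $L^2(0,1)$ onto $X$, so that $P(\psi r_n)=\sum_jR_n^ja_j$. The $a_j$ are orthonormal and $\|\lambda_jk_n^j\|_{L^2}\le\|R_n^j\|_{L^2}$. Hence
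$$\Big\|\sum_j\lambda_jk_n^ja_j\Big\|_{L^2(Q)}\le\|\psi r_n\|_{L^2(Q)}.$$
On the other hand, $\Pi Y_n$ takes values in $X$, so
\begin{equation}\label{high}
\int_Q\big(\psi r_n-P(\psi r_n)\big)Y_n=\int_Q\big(\psi r_n-P(\psi r_n)\big)(Y_n-\Pi Y_n).
\end{equation}
Adding \eqref{low} and \eqref{high} and using \eqref{small}, we obtain
$$\limsup_n\Big|\int_Q\psi r_nY_n\Big|\le2\eta\,\sup_n\|\psi r_n\|_{L^2(Q)}\|\p_zY_n\|_{L^2(Q)}\le C\eta.$$
The constant does not depend on $\eta$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

\begin{proof}[\textbf{Proof of Theorem \ref{comp}.}]
The convergence \eqref{conv} was obtained in Subsection 2.1 and Lemma \ref{strong}. Formula \eqref{defect} follows from \eqref{rW} and Proposition \ref{corr}.

Assume now that $D=0$ and, if $\kappa>0$, that $\rho_n\to\rho$ in $L^2(Q)$. Then $\rho_nu_n\wto\rho u$ in $L^2(Q)$, and \eqref{Jbar} gives \eqref{mass}.

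In \eqref{mom}, every term with a factor $\e_n^2$ or $\delta_n$ tends to zero by \eqref{bounds} and \eqref{cdata}. For the convective term, write
$$\rho_nv_n\otimes u_n=\rho_n(v_n-v)\otimes u_n+v\otimes\rho_nu_n.$$
The first summand tends to $0$ in $L^1(Q)$ by Lemma \ref{strong}. The second tends to $v\otimes\rho u$ in distributions. If $\kappa>0$, there is one further nonlinear term. For it, the strong convergence of $\rho_n$ gives
$$\int_Q\p_z\rho_n\,v_n\cdot\p_z\Phi_h=-\int_Q\rho_n\p_z(v_n\cdot\p_z\Phi_h)\ \longrightarrow\ -\int_Q\rho\,\p_z(v\cdot\p_z\Phi_h)=\int_Q\p_z\rho\,v\cdot\p_z\Phi_h.$$
The remaining terms are linear in $\rho_n$, $v_n$, $\rho_nv_n$ and $\rho_{0,n}v_{0,n}$. Hence \eqref{mom} holds with $\e=\delta=0$.

Inequality \eqref{en2} follows from weak lower semicontinuity and \eqref{cdata}. For \eqref{en1}, multiply the inequality for $(\rho_n,u_n)$ by a nonnegative $\theta\in C_c^\infty(0,T)$ and integrate in time. The horizontal kinetic energy converges by Lemma \ref{strong}, and the dissipation is weakly lower semicontinuous. The right side converges because $\rho_nu_n\wto\rho u$. Since $\theta$ is arbitrary, \eqref{en1} holds for almost every $t$.
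\end{proof}

\section{Proof of Theorem \ref{th2}}

Let $\kappa>0$, and take the subsequence given by Theorem \ref{comp}. The diffusion gives no control of horizontal oscillations. We show instead that \eqref{defect} prevents them from being created. We first compute the $L^2$ balance of the limit density.

\begin{lemma}\label{bal}
For every $t\in[0,T]$,
$$\|\rho(t)\|^2+2\kappa\int_0^t\|\p_z\rho\|^2=\|\rho_0\|^2+2\int_0^t\!\!\int_\Omega D\,\p_z\rho.$$
\end{lemma}

\begin{proof}
Let a superscript $\sigma$ denote mollification at scale $\sigma$ in $x$ only. Then $\rho^\sigma\in L^2_tH^1$ and $\p_t\rho^\sigma\in L^2_t(H^1)'$. By \eqref{mass} and \eqref{Jbar},
$$\frac12\|\rho^\sigma(t)\|^2-\frac12\|\rho_0^\sigma\|^2=\int_0^t\!\!\int_\Omega(\rho v)^\sigma\cdot\n_h\rho^\sigma+\int_0^t\!\!\int_\Omega(\rho w+D-\kappa\p_z\rho)^\sigma\,\p_z\rho^\sigma.$$
We have
$$\|(\rho v)^\sigma-\rho^\sigma v\|_{L^2(Q)}\le M\sigma\|\n_hv\|_{L^2(Q)},\qquad\sigma\|\n_h\rho^\sigma\|_{L^2(Q)}\to0\quad\text{as }\sigma\to0.$$
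So the first integral has the same limit as $\int_0^t\!\int_\Omega\rho^\sigma v\cdot\n_h\rho^\sigma$, which is $-\frac12\int_0^t\!\int_\Omega\rho^2\dv_hv$. In the second integral both factors converge in $L^2(Q)$, and
$$\int_\Omega\rho w\,\p_z\rho=-\frac12\int_\Omega\rho^2\p_zw=\frac12\int_\Omega\rho^2\dv_hv.$$
The two terms containing $\dv_hv$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}.}]
Fix $t$. Since $r_n(t)\wto0$ in $L^2(\Omega)$ and $\p_zr_n\wto0$ in $L^2(Q)$,
\begin{align*}
\|r_n(t)\|^2+2\kappa\int_0^t\|\p_zr_n\|^2={}&\Big(\|\rho_n(t)\|^2+2\kappa\int_0^t\|\p_z\rho_n\|^2\Big)\\
&-\Big(\|\rho(t)\|^2+2\kappa\int_0^t\|\p_z\rho\|^2\Big)+o(1).
\end{align*}
We apply \eqref{en2} and \eqref{cdata} to the first bracket and Lemma \ref{bal} to the second. Then we use \eqref{defect} and integrate by parts in $z$, noting that $K_nr_n$ vanishes at $z=0,1$. This gives
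\begin{align*}
\|r_n(t)\|^2+2\kappa\int_0^t\|\p_zr_n\|^2&\le-2\int_0^t\!\!\int_\Omega D\,\p_z\rho+o(1)\\
&=2g_n\int_0^t\!\!\int_\Omega(r_nK_nr_n)\,\p_z\rho+o(1)\\
&=-2g_n\int_0^t\!\!\int_\Omega\rho\,\p_z(r_nK_nr_n)+o(1).
\end{align*}
By $0\le\rho\le M$ and \eqref{Kb}, the last integral term is at most
$$2|g_n|M\int_0^t\big(\|\p_zr_n\|\,\|r_n\|+\|r_n\|^2\big)\le2\kappa\int_0^t\|\p_zr_n\|^2+C\int_0^t\|r_n\|^2,$$
where $C$ depends on $\kappa$, $M$ and $\sup_n|g_n|$. Hence
$$\|r_n(t)\|^2\le C\int_0^t\|r_n\|^2+o(1).$$
Let $N(t)=\limsup_n\|r_n(t)\|^2$. Since $\|r_n(t)\|\le M$, Fatou's lemma for bounded sequences yields $N(t)\le C\int_0^tN$. By Gronwall's inequality, $N\equiv0$.

Thus $\rho_n(t)\to\rho(t)$ in $L^2(\Omega)$ for every $t$, and $\rho_n\to\rho$ in $L^2(Q)$. Then $r_nW_n\to0$ in $L^1(Q)$, so $D=0$ by \eqref{rW}. Theorem \ref{comp} shows that the limit is a weak solution of \eqref{PE}. Global existence follows from the approximation and diagonal argument used for Theorem \ref{th1}(i).
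\end{proof}

\section{Appendix}

\subsection{Approximate solutions}

The following result is obtained by the standard semi-Galerkin method. We give the argument because the form of \eqref{NS} differs slightly from those in \cite{KS,L1}.

\begin{proposition}\label{approx}
Let $\e,\delta\in(0,1]$, $\kappa\ge0$, $\delta\le\rho_0\le M$ and $u_0\in L^2(\Omega)$. Then \eqref{NS}--\eqref{BC} has a global weak solution.
\end{proposition}

\begin{proof}
Choose linearly independent divergence-free fields $\omega_i\in C_c^\infty(\Omega;\R^3)$ whose span is dense, in the $C^1$ norm, among all such fields. Let $X_N=\mathrm{span}(\omega_1,\dots,\omega_N)$.

For $u\in C([0,\tau];X_N)$, let $\rho[u]$ solve the linear, uniformly parabolic Neumann problem \eqref{mass}. The maximum principle gives $\delta\le\rho[u]\le M$, and \eqref{en2} holds with equality. The energy estimate for the difference of two solutions gives
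\begin{equation}\label{lip}
\|\rho[u]-\rho[u']\|_{L^\infty_tL^2}+\|\n(\rho[u]-\rho[u'])\|_{L^2_tL^2}\le C(\delta,M)\|u-u'\|_{L^2_tL^2}.
\end{equation}
We look for $u$ such that, with $\rho=\rho[u]$ and for all $\omega\in X_N$,
\begin{align*}
\int_\Omega(\rho Eu)(t)\cdot\omega=\int_\Omega\rho_0Eu_0\cdot\omega+\int_0^t\!\!\int_\Omega\big[&Eu\cdot(J\cdot\n)\omega-\n(Eu):\n\omega\\
&+\rho(F-fv^\perp)\cdot\omega_h-g\rho\,\omega_3\big].
\end{align*}
The matrix $\mathcal M_{ij}=\int_\Omega\rho E\omega_i\cdot\omega_j$ is uniformly positive definite. By \eqref{lip}, the contraction principle gives a solution for small $\tau$.

By \eqref{mass}, $\mathcal M$ is $H^1$ in time, with $\mathcal M_{ij}'=\int_\Omega J\cdot\n(E\omega_i\cdot\omega_j)$. We may therefore differentiate the equation and take $\omega=u(t)$. The terms containing $J$ cancel. Also, $u(0)$ is the orthogonal projection of $u_0$ onto $X_N$ for the inner product $\int_\Omega\rho_0Eu\cdot u'$, so its energy is at most $\mathcal E_0$. This proves \eqref{en1}. The bounds \eqref{bounds} then hold uniformly in $N$ on every bounded time interval, and the solution $(\rho_N,u_N)$ is global.

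Let $N\to\infty$ along a diagonal subsequence. For each $T$ we have $u_N\wto u$ in $L^2_tH^1_0$ and $\rho_N\wto\rho$ in $L^2_tH^1$. As in Subsection 2.1, $\rho_N\to\rho$ in $C([0,T];H^1(\Omega)')$. Repeat the proof of Lemma \ref{strong} with $m_N=\rho_NEu_N-\rho Eu$, and with $\V$ replaced by the $H^1$ closure of $\bigcup_NX_N$. Since $\rho_N\ge\delta$, this gives $u_N\to u$ in $L^2(Q)$.

Consequently $J_N\wto J$ in $L^2(Q)$, and $u_N\otimes J_N\wto u\otimes J$ in $L^1(Q)$. We obtain \eqref{mass}, and \eqref{mom} for $\Phi=\theta(t)\omega_i$. By density, \eqref{mom} holds for all test fields. The inequalities \eqref{en1} and \eqref{en2} pass to the limit as in Subsection 2.5.
\end{proof}

\subsection{Analytic tools}

\begin{lemma}\label{dense}
The horizontal parts of the divergence-free fields in $C_c^\infty(\Omega;\R^3)$ are dense in $\V$.
\end{lemma}

\begin{proof}
Let $\varphi\in\V$, and let $\varphi_j\in C_c^\infty(\Omega;\R^2)$ converge to $\varphi$ in $H^1$. Fix $\beta\in C_c^\infty(0,1)$ with $\int_0^1\beta=1$, and set
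$$\Phi_h^j=\varphi_j-\beta(z)\n_h\Delta_h^{-1}\dv_h\int_0^1\varphi_j\,dz,\qquad\Phi_3^j=-\int_0^z\dv_h\Phi_h^j\,dz'.$$
Then $\Phi^j$ is smooth, divergence-free and compactly supported, and $\Phi^j_h\to\varphi$ in $H^1$.
\end{proof}

\begin{lemma}\label{res}
Let $R_n$ be a test sequence, $\lambda>0$, $k_n=(\lambda-\e_n^2\Delta_h)^{-1}R_n$ and $S_n=\n_h\Delta_h^{-1}k_n$. Then \eqref{kb} and \eqref{kc} hold, $\|\lambda k_n\|_{L^2}\le\|R_n\|_{L^2}$, and $k_n\overset{*}{\wto}0$ in $L^\infty$.
\end{lemma}

\begin{proof}
If $\e_n=0$, then $k_n=R_n/\lambda$. Otherwise $k_n$ is the convolution of the periodic function $R_n$ with $\e_n^{-2}G(\cdot/\e_n)$, where $G$ is the fundamental solution of $\lambda-\Delta$ in $\R^2$. We have $\|G\|_{L^1}=1/\lambda$ and $\n G\in L^1$. This gives the $L^2$ and $L^\infty$ bounds on $k_n$ and the bound on $\e_n\n_hk_n$.

The multiplier $(1+\e_n|\xi|)/(\lambda+\e_n^2|\xi|^2)$ is bounded uniformly in $n$ and $\xi$. Hence
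$$\|\p_tS_n\|_{L^2}+\e_n\|\p_tk_n\|_{L^2}\le C\|\p_tR_n\|_{L^2_tH^{-1}}.$$
The Calder\'on--Zygmund inequality bounds $S_n$ in $L^\infty_tW^{1,3}(\T^2)$, and so in $L^\infty_tC^{1/3}(\T^2)$.

By \eqref{slow} and the Arzel\`a--Ascoli theorem, $R_n\to0$ in $C([0,T];H^{-1}(\T^2))$. The same is then true of $k_n$. It follows that $k_n\overset{*}{\wto}0$, that $\langle k_n\rangle\to0$ uniformly, and that $S_n\to0$ in $C([0,T];L^2)$. Together with the H\"older bound, this gives $S_n\to0$ uniformly.
\end{proof}

\begin{lemma}\label{ritz}
Let $\eta>0$, and equip $H^1_0(0,1)$ with the inner product $\int_0^1y_1'y_2'$. There is a finite-dimensional space $X\subset C_c^\infty(0,1)$ whose orthogonal projection $\Pi:H^1_0(0,1)\to X$ satisfies
\begin{equation}\label{small}
\|y-\Pi y\|_{L^2(0,1)}\le\eta\|y'\|_{L^2(0,1)}.
\end{equation}
Moreover, there are an $L^2$-orthonormal basis $a_1,\dots,a_N$ of $X$ and numbers $\lambda_j>0$ such that
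\begin{equation}\label{eig}
\int_0^1a_j'y'=\lambda_j\int_0^1a_j\,\Pi y\qquad\text{for all }y\in H^1_0(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Take increasing finite-dimensional subspaces of $C_c^\infty(0,1)$ whose union is dense in $H^1_0$, with projections $\Pi_m$. If $\|y_m'\|_{L^2}\le1$, then $y_m-\Pi_my_m$ is bounded in $H^1_0$ and orthogonal to the first $m$ subspaces. It therefore tends to $0$ weakly in $H^1_0$ and strongly in $L^2$. This proves \eqref{small} for large $m$.

Now diagonalize the form $\int_0^1y_1'y_2'$ on $X$ with respect to the $L^2$ inner product. Then
$$\int_0^1a_j'y'=\int_0^1a_j'(\Pi y)'=\lambda_j\int_0^1a_j\Pi y,$$
which is \eqref{eig}.
\end{proof}

\end{document}
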